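\documentclass[11pt, reqno]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\def\cZ{\mathcal{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Neu{\Phi^{\textnormal{Neu}}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Free boundary dimers:\\ explicit coupling function and a short proof of the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
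\maketitle

\begin{abstract}
Consider dimers on the upper half of the square lattice, where each vertex of the bottom row may stay unmatched with weight $z>0$. Berestycki, Lis and Qian constructed this model as an infinite volume limit and proved that its height function converges to the Gaussian free field with Neumann boundary conditions. We give a short proof of both statements, which uses nothing about dimers beyond Kasteleyn's theorem. The coupling function is written as a single Fourier integral, and is identified with the limit of the inverse Kasteleyn matrices by a maximum principle and a Liouville theorem. The cumulants of the height function are then computed by dominated convergence. The proof also covers test functions whose support meets the free boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Free boundary dimers}

Let $\H=\{\zeta\in\C:\Im\zeta\ge0\}$. We write lattice points as $u=(x,y)=x+iy$, and call $u$ black if $x+y$ is even and white otherwise. Let $\cG=(V,E)$ be a subgraph of $\Z^2\cap\H$, and let $V_y$ be its row at height $y$. The row $V_0$ is the \textbf{free boundary}. A \textbf{monomer-dimer cover} of $\cG$ is a matching whose unmatched vertices, the \textbf{monomers}, all lie in $V_0$. A cover without monomers is a \textbf{dimer cover}. Suppose that $\cG$ is finite and that each $(x,0)\in V_0$ carries a weight $z_x>0$. The \textbf{free boundary dimer model} picks a cover with probability proportional to the product of the weights of its monomers. We write $\cZ$ for the normalising constant, and $\one_e$ for the indicator that the edge $e$ is in the cover.

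Given a law $\mu$ on covers, put $\mu(e)=\mu(\one_e)$; the same letter denotes probability and expectation. Direct each edge from white to black. The (centered) \textbf{height function} $h$ is defined on the square faces by
\begin{equation}\label{height}
h(\text{face left of }e)-h(\text{face right of }e)=\one_e-\mu(e).
\end{equation}
These increments sum to zero around every vertex outside $V_0$, so they determine $h$ up to an additive constant. The opposite sign convention would make no difference to the results below.

\subsection{Boundary conditions}\label{S:boundary}

A \textbf{notched rectangle} is the subgraph of $\Z^2$ induced by
\[
V=\big(\{l,\dots,r\}\times\{0,\dots,N\}\big)\setminus\{(x,N):x>a\},\qquad l\le a\le r,\quad N\ge5,
\]
where the width $W=r-l+1$ is odd. As in \cite{BLQ}, we always assume that the graph has a dimer cover; in particular $|V|$ is even. We fix $z,z'>0$, and take $z_l=z_r=z'$ and $z_x=z$ for $l<x<r$. A sequence $\cG_n$ of notched rectangles is \textbf{admissible} if
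\[
l_n\to-\infty,\qquad r_n\to\infty,\qquad N_n\to\infty,\qquad \sup_n W_n/N_n<\infty .
\]
The exhaustions used in \cite{BLQ} are admissible. There the notch is in the middle of the top row and $z'=z/2+\sqrt{1+z^2/4}$.

\subsection{Statement of main results}

Giuliani, Jauslin and Lieb \cite{GJL} gave a Pfaffian formula for $\cZ$. The following two theorems are due to Berestycki, Lis and Qian \cite[Theorems 1.2 and 1.3]{BLQ}, apart from the small extensions noted below. Our contribution is their proof.

\begin{thm}[Infinite volume limit]\label{T:vol}
Let $\mu_n$ be the free boundary dimer model on an admissible sequence $\cG_n$. Then $\mu_n$ converges weakly, for the product topology, to a law $\mu$ on monomer-dimer covers of $\Z^2\cap\H$. This law depends only on $z$.
\end{thm}

Let $\cD_0(\H)$ be the space of smooth real functions on $\H$ with compact support and zero integral. Since $\H$ is closed, the support may meet $\R$. The \textbf{Neumann Gaussian free field} $\Neu$ is the centered Gaussian process, indexed linearly by $\cD_0(\H)$, with
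\[
\var(\Neu,f)=\iint_{\H^2}f(\zeta)f(\zeta')G(\zeta,\zeta')\,d\zeta\, d\zeta',\qquad G(\zeta,\zeta')=-\log|\zeta-\zeta'|-\log|\zeta-\bar\zeta'| .
\]
Throughout, $d\zeta$ is area measure. Let $h$ be the height function under $\mu$, viewed as a function that is constant on each face. Put $h^\delta(\zeta)=h(\zeta/\delta)$ and $(h^\delta,f)=\int_\H h^\delta f$.

\begin{thm}[Scaling limit]\label{T:main}
For every $z>0$ and all $f_1,\dots,f_m\in\cD_0(\H)$, as $\delta\to0$,
\[
\big((h^\delta,f_j)\big)_{j=1}^m\to\Big(\frac1{\sqrt2\,\pi}(\Neu,f_j)\Big)_{j=1}^m\qquad\text{in distribution.}
\]
\end{thm}

The extensions are that the corner weight and the position of the notch are arbitrary, and that the test functions need not vanish near $\R$.

The proof in \cite{BLQ} starts from a representation of the inverse Kasteleyn matrix by two effective random walks. It constructs their potential kernels and finds their asymptotics, with polynomial error terms, through several couplings. It then expands pointwise moments of $h$ over matchings, and finally treats nearby points separately. None of these steps is needed here. In particular, we neither use nor reprove the random walk representation \cite[Theorem 1.1]{BLQ}.

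\subsection{Heuristics: the reflection coefficient}

After a Fourier transform along the rows, the free boundary is described by one function $\rho(k)$, the reflection coefficient \eqref{rho}. Only the frequencies $0$ and $\pi$ matter at large distances, and
\[
\rho(0)=-1,\qquad\rho(\pi)=+1\qquad\text{for every }z\in(0,\infty).
\]
This is why the scaling limit does not see $z$. Exchanging the two frequencies amounts to multiplying by the colour sign $(-1)^{x+y}$, up to a sign on each row. Since they are reflected with opposite signs, reflection exchanges the two colours. For $z=0$ and $z=\infty$ the two values of $\rho$ are equal, and colours are preserved. These are the two cases in which the model is an ordinary dimer model, with Dirichlet boundary conditions in the limit.

\subsection{Outline of the paper and earlier work}

In Section~\ref{S:K} we show that the columns of the inverse Kasteleyn matrix solve a boundary value problem, and we write down a solution $C$ in the half-plane. In Section~\ref{S:vol} we prove Theorem~\ref{T:vol}. The inverse Kasteleyn matrix is bounded near the free boundary, because holes there can be turned into monomers. It therefore grows at most linearly, and so any limit of it equals $C$ up to one real parameter. This parameter vanishes because variances are nonnegative. Section~\ref{S:asy} gives the leading asymptotics of $C$, with no rate. In Section~\ref{S:GFF} we prove Theorem~\ref{T:main} by writing $(h^\delta,f)$ as a smoothly weighted sum over edges.

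Several ingredients are borrowed. The row of triangles in Section~\ref{S:bij} comes from \cite{GJL}, in the form used in \cite{BLQ}. Formulas for edge statistics, and the fact that the square of the Kasteleyn matrix is a Laplacian, are due to Kenyon \cite{Ken97,Ken00}. So is the use of an algebraic identity for Cauchy kernels to obtain Gaussianity \cite{Ken01}. Section~\ref{S:GFF} is closest to Boutillier's treatment of edge densities in the full plane \cite{Bou}. There too oscillating terms are averaged out, and the singularity of the covariance is removed by a subtraction. Here the subtraction is made with a divergence-free field, so that no local term remains to be computed. Laplace transforms of the height function were studied through perturbed Kasteleyn operators by Dub\'edat \cite{Dub}. For exact formulas in other tiling models with a free boundary see \cite{CK,BBNV}, and for related work on boundary arcs in double dimers see \cite{LRR}.

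Below, $c$ is a finite constant that may change from line to line. It may depend on $z$, $z'$, $\sup_n W_n/N_n$, the test function and the order of a cumulant, but not on the domain in the sequence or on $\delta$.

\section{The Kasteleyn matrix and its inverse}\label{S:K}

\subsection{Dimer representation}\label{S:bij}

Let $\cG$ be a notched rectangle. Add $W+1$ \textbf{auxiliary vertices} $o_x=(x-\frac12,-1)$, $l\le x\le r+1$. Join $o_x$ to $o_{x+1}$ by an edge of weight $1$, and join $(x,0)$ to both $o_x$ and $o_{x+1}$ by edges of weight $z_x$. The edges of $\cG$ have weight $1$. Call the resulting planar graph $\cG^+$.

\begin{lemma}\label{L:gadget}
Let $S\subset V_0$ have even size. Using only the new edges, there is exactly one perfect matching of $S$ together with the auxiliary vertices.
\end{lemma}

\begin{proof}
Label the auxiliary vertices $1,\dots,W+1$ from left to right, and let $s_1<s_2<\cdots$ be the points of $S$. The partners of the $s_j$ must be increasing. They cut the auxiliary path into segments, each of which must have an even number of vertices and is then matched in one way. As $W+1$ and $|S|$ are even, the condition is that the label of the partner of $s_j$ has the parity of $j$, for every $j$. Exactly one auxiliary neighbour of $s_j$ has this parity. The neighbours so chosen are increasing, since consecutive ones are weakly ordered and differ in parity.
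\end{proof}

Since $|V|$ is even, every cover has an even number of monomers. Hence erasing the new edges is a weight-preserving bijection from perfect matchings of $\cG^+$ to monomer-dimer covers of $\cG$. The same holds after deleting two vertices of $V$ from both graphs.

\subsection{Kasteleyn orientation and edge statistics}

We use Kasteleyn's theorem \cite{Kas} in the following form. \emph{Orient a finite connected plane graph so that every bounded face has an odd number of counterclockwise edges. Let $K$ be the antisymmetric matrix in which $K(u,v)$ is the weight of the edge $uv$ if this edge points from $u$ to $v$, and is zero if there is no such edge in either direction. Then all perfect matchings appear in $\Pf K$ with the same sign.}

In $\cG^+$, orient even rows to the right, odd rows (including the auxiliary one) to the left, and all other edges upwards. Each triangle then has one counterclockwise edge, and each square has one or three. Let $K$ be the associated matrix, so $|\Pf K|=\cZ$. On lattice edges,
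\begin{equation}\label{K}
K(u,u+1)=(-1)^y,\qquad K(u,u+i)=1,\qquad u=(x,y).
\end{equation}
For a finitely supported function $t$ on lattice edges, let $K_t(u,v)=t_{uv}K(u,v)$. Then $K+K_t$ is the matrix for the weights $1+t_e$, so the finite volume model satisfies
\begin{equation}\label{det}
\Big(\mathbf E\prod_e(1+t_e\one_e)\Big)^2=\frac{\det(K+K_t)}{\det K}=\det(I+K_tK^{-1}).
\end{equation}
The right-hand side involves only the entries of $K^{-1}$ between endpoints of edges in the support of $t$. For small $t$ it follows that
\begin{equation}\label{log}
\log\mathbf E\prod_e(1+t_e\one_e)=\sum_{m\ge1}\frac{(-1)^{m-1}}{2m}\tr\big((K_tK^{-1})^m\big).
\end{equation}
Let $e=uv$ and $e'=u'v'$ be distinct edges, and write $K_e$ for $K_t$ with $t$ the indicator of $e$. The coefficients of $t_e$ and $t_et_{e'}$ in \eqref{log} give $\mathbf P(e)=K(u,v)K^{-1}(v,u)$ and
\begin{align}
\cov(\one_e,\one_{e'})&=-\tfrac12\tr(K_eK^{-1}K_{e'}K^{-1})\nonumber\\
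&=K(u,v)K(u',v')\big[K^{-1}(u,v')K^{-1}(v,u')-K^{-1}(u,u')K^{-1}(v,v')\big].\label{cov}
\end{align}

\subsection{A boundary value problem}\label{S:bvp}

Fix $v\in V$ and let $\psi=K^{-1}(\cdot,v)$. Set $\psi=0$ at the lattice points of $\H$ outside $V$, and define $\psi$ on the row below $V_0$ by
\begin{equation}\label{ghost}
\psi(x,-1)=z_x\big(\psi(o_x)+\psi(o_{x+1})\big),\qquad l\le x\le r.
\end{equation}
At a vertex $u=(x,y)\in V$, the equation $K\psi=\one_v$ now reads
\begin{equation}\label{bulk}
L\psi(u):=(-1)^y\big(\psi(u+1)-\psi(u-1)\big)+\psi(u+i)-\psi(u-i)=\one_{\{u=v\}}.
\end{equation}
At $o_{x+1}$, for $l<x<r-1$, it reads $\psi(o_{x+2})-\psi(o_x)=z(\psi(x,0)+\psi(x+1,0))$. Equivalently,
\begin{equation}\label{bc}
\psi(x+1,-1)-\psi(x,-1)=z^2\big(\psi(x,0)+\psi(x+1,0)\big).
\end{equation}

\subsection{The coupling function}

We solve \eqref{bulk} and \eqref{bc} in the half-plane by separating variables. For $\psi(x,y)=e^{ikx}\phi_y$ with $k\in[0,\pi]$, the equations $L\psi=0$ and \eqref{bc} become
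\begin{align}
\phi_{y+1}-\phi_{y-1}+2i(-1)^y\sin k\;\phi_y&=0\qquad(y\ge0),\label{rec}\\
i\sin(k/2)\,\phi_{-1}&=z^2\cos(k/2)\,\phi_0.\label{recbc}
\end{align}
Let $\eta_y=1$ for even $y$ and $\eta_y=i$ for odd $y$, and let
\[
\lambda=\lambda(k)=\sqrt{1+\sin^2k}-\sin k=e^{-\operatorname{arcsinh}(\sin k)},\qquad\text{so that}\quad\lambda^{-1}-\lambda=2\sin k .
\]
Both $\eta_y\lambda^y$ and $\bar\eta_y\lambda^{-y}$ solve \eqref{rec}. Put
\begin{equation}\label{rho}
P_y=\eta_y\lambda^y,\qquad R_y=\bar\eta_y\lambda^{-y}+\rho\,\eta_y\lambda^y,\qquad
\rho(k)=\frac{\lambda\sin(k/2)-z^2\cos(k/2)}{\lambda^{-1}\sin(k/2)+z^2\cos(k/2)} .
\end{equation}
The \textbf{reflection coefficient} $\rho$ is chosen so that $R$ also solves \eqref{recbc}. It is smooth on $[0,\pi]$, with $\rho(0)=-1$, $\rho(\pi)=1$ and $|\rho|<1$ in between.

For $u=(x,y)$ and $v=(x',y')$ with $y\ge-1$ and $y'\ge0$, define the \textbf{coupling function}
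\begin{equation}\label{C}
C(u,v)=\frac1\pi\,\Im\int_0^\pi\frac{e^{ik(x-x')}\,\Gamma(y,y')}{\lambda+\lambda^{-1}}\,dk,\qquad
\Gamma(y,y')=\begin{cases}P_y\overline{R_{y'}}&\text{if }y\ge y',\\ R_y\overline{P_{y'}}&\text{if }y\le y'.\end{cases}
\end{equation}
The two cases agree for $y=y'$, because $P_y\overline{R_y}=\eta_y^2+\rho\lambda^{2y}$ is real.

\begin{prop}\label{P:C}
For every $v$, the function $C(\cdot,v)$ is bounded and solves \eqref{bulk} and \eqref{bc} in the whole half-plane. On $\Z^2\cap\H$, the matrix $C$ is antisymmetric and
\begin{equation}\label{decay}
|C(u,v)|\le\frac{c}{1+|u-v|}.
\end{equation}
\end{prop}

\begin{proof}
The sequence $\Gamma(\cdot,y')$ satisfies \eqref{recbc}, and it satisfies \eqref{rec} for $y\neq y'$. For $y=y'$, the left-hand side of \eqref{rec} equals
\[
P_{y-1}\overline{R_y}-R_{y-1}\overline{P_y}=\eta_{y-1}\eta_y\lambda^{-1}-\bar\eta_{y-1}\bar\eta_y\lambda=i(\lambda+\lambda^{-1}).
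\]
Hence \eqref{bc} holds, and $L$ applied to $C(\cdot,v)$ gives $\one_{\{y=y'\}}\frac1\pi\int_0^\pi\cos(k(x-x'))\,dk=\one_{\{u=v\}}$. Boundedness follows from $|\Gamma|\le1+\lambda^{-1}$, and antisymmetry from $\Gamma(y',y)=\overline{\Gamma(y,y')}$.

For a smooth function $\varphi$ on $[0,\pi]$ and integers $x$ and $y\ge0$, let $I_\varphi(x+iy)=\int_0^\pi\varphi(k)e^{ikx}\lambda^y\,dk$. Writing $\eta_u=\eta_{\Im u}$, we have for $\Im u\ge\Im v\ge0$
\begin{equation}\label{CI}
C(u,v)=\frac1\pi\,\Im\big[\eta_u\eta_v\,I_{\varphi}(u-v)+\eta_u\bar\eta_v\,I_{\rho\varphi}(u-\bar v)\big],\qquad\varphi=\frac1{\lambda+\lambda^{-1}}.
\end{equation}
The function $\lambda$ is symmetric about $\pi/2$. On $[0,\pi/2]$ it is decreasing and at most $e^{-k/2}$. So for any fixed smooth $\varphi$ we have $|I_\varphi(x+iy)|\le c/(1+y)$. Moreover, $\varphi\lambda^y$ is bounded and has bounded variation, uniformly in $y$, and an integration by parts gives $|I_\varphi(x+iy)|\le c/|x|$. Since $|u-\bar v|\ge|u-v|$, this proves \eqref{decay}.
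\end{proof}

\section{Infinite volume limit}\label{S:vol}

In this section we show that the matrices $K_n^{-1}$ of an admissible sequence converge pointwise to $C$.

\subsection{A priori estimate on the inverse Kasteleyn matrix}

Let $K_0$ be the restriction of $K$ to $V\times V$. It is a Kasteleyn matrix for the ordinary dimer model on $\cG$, and it is invertible because $\cG$ has a dimer cover. Let $D=K_0^TK_0=-K_0^2$. By \eqref{K}, the two paths between opposite corners of a face cancel in $D$. The only diagonal pair in $V$ joined by a single path of length two is the pair $p=(a,N)$, $q=(a+1,N-1)$ at the notch. Therefore
\begin{equation}\label{D}
D\psi(u)=\sum_{d\in\{\pm1,\pm i\}:\,u+d\in V}\big(\psi(u)-\psi(u+2d)\one_{\{u+2d\in V\}}\big),\qquad u\in V\setminus\{p,q\}.
\end{equation}

\begin{lemma}[Maximum principle]\label{L:max}
Let $U\subset V\setminus\{p,q\}$ and $\psi,\beta:V\to\R$. If $D\psi=0$ and $D\beta\ge0$ on $U$, and $|\psi|\le\beta$ on $V\setminus U$, then $|\psi|\le\beta$ on $V$.
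\end{lemma}

\begin{proof}
Split $\varphi=\pm\psi-\beta$ into its positive and negative parts, $\varphi=\varphi^+-\varphi^-$. The function $\varphi^+$ is supported in $U$. For $u\in U$ we have $D\varphi(u)\le0$, and $D(u,u')\le0$ for $u'\ne u$. Hence
\[
\|K_0\varphi^+\|^2=\langle\varphi^+,D\varphi\rangle+\langle\varphi^+,D\varphi^-\rangle\le0,
\]
and so $\varphi^+=0$.
\end{proof}

\begin{prop}\label{P:apriori}
Let $v\in V_0\cup V_1$ and $\psi=K^{-1}(\cdot,v)$, extended as in Section~\ref{S:bvp}. Then $|\psi(x,y)|\le c(2+y)$ for all $l\le x\le r$ and $y\ge-1$.
\end{prop}

\begin{proof}
\textbf{Step 1: the bottom rows.} Let $u\in V_0\cup V_1$ with $u\neq v$, and let $K^{uv}$ be $K$ with the rows and columns $u,v$ deleted. Then
\[
|K^{-1}(u,v)|=|\Pf K^{uv}|/|\Pf K|\le\cZ^{uv}/\cZ,
\]
where $\cZ^{uv}$ is the total weight of monomer-dimer covers of $\cG\setminus\{u,v\}$. View such a cover as a matching of $\cG$. If $u\in V_1$, erase the horizontal dimer covering $u-i$, if there is one, and add the edge from $u-i$ to $u$. Then do the same for $v$. All unmatched vertices now lie in $V_0$, so we have a cover of $\cG$. Only the edges at $u-i$ and $v-i$ can have changed. The map is therefore at most $2^6$-to-one, and it changes weights by a bounded factor. Thus $\cZ^{uv}\le c\cZ$, and $|\psi|\le c$ on rows $0$ and $1$. By \eqref{bulk}, $|\psi|\le c$ on rows $-1$ and $2$ as well.

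\textbf{Step 2: a crude global bound.} We claim that all entries of $K_0^{-1}$ lie in $[-1,1]$. Entries between vertices of the same colour vanish. By antisymmetry it is enough to consider $\psi_0=K_0^{-1}(\cdot,w)$, where $w$ has the colour of $p$ and $q$. At a neighbour of $w$, $|\psi_0|$ is an edge probability for the ordinary dimer model, and so is at most $1$. Let $U$ consist of the remaining vertices of the colour opposite to $w$. On $U$ we have $D\psi_0=K_0^T\one_w=0$. Lemma~\ref{L:max} with $\beta=1$ proves the claim.

By \eqref{bulk}, we have $K_0\psi(x,y)=\one_{\{(x,y)=v\}}+\one_{\{y=0\}}\psi(x,-1)$ on $V$. This function has $\ell^1$ norm at most $cW$ by Step 1. The claim now gives $|\psi|\le cW\le cN$ on $V$.

\textbf{Step 3: interpolation.} Let $U=V_3\cup\dots\cup V_{N-2}$ and $\beta(x,y)=c(1+y)$. Since $K_0\psi$ vanishes above row $1$, we have $D\psi=0$ on $U$. Each vertex of $U$ has both of its vertical neighbours in $V$, so $D\beta\ge0$ on $U$ by \eqref{D}. For $c$ large, Steps 1 and 2 give $|\psi|\le\beta$ on $V\setminus U$. We conclude by Lemma~\ref{L:max}.
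\end{proof}

\subsection{A Liouville theorem}

Let $\psi_{\rm ev}(x,y)=(-1)^x\one_{\{y\text{ even}\}}$ and $\psi_{\rm odd}(x,y)=\one_{\{y\text{ odd}\}}$.

\begin{lemma}\label{L:liouville}
Let $\psi:\Z\times\{-1,0,1,\dots\}\to\R$ satisfy $L\psi=0$ for $y\ge0$, the boundary condition \eqref{bc}, and $|\psi(x,y)|\le c(2+y)$. Then $\psi$ is a linear combination of $\psi_{\rm ev}$ and $\psi_{\rm odd}$.
\end{lemma}

\begin{proof}
Consider the periodic distributions $\hat\psi_y(k)=\sum_x\psi(x,y)e^{-ikx}$. They satisfy $|\langle\hat\psi_y,\varphi\rangle|\le c(2+y)\|\varphi\|_{C^2}$. On $(0,\pi)$ they solve \eqref{rec} and \eqref{recbc}, and these equations determine every $\hat\psi_y$ from $\hat\psi_0$. Since $R$ solves the same equations and has no zero on $(0,\pi)$ for $y\ge 0$, we get $\hat\psi_y=(R_y/R_0)\hat\psi_0$ there. For a smooth $\varphi$ with compact support in $(0,\pi)$,
\[
|\langle\hat\psi_0,\varphi\rangle|\le c(2+y)\Big\|\frac{\varphi R_0\,\lambda^y}{\bar\eta_y+\rho\,\eta_y\lambda^{2y}}\Big\|_{C^2}\to0\qquad\text{as }y\to\infty,
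\]
because $\lambda<1$ on the support of $\varphi$. So all the $\hat\psi_y$ vanish on $(0,\pi)$. As $\psi$ is real, they also vanish on $(-\pi,0)$.

A distribution supported on $\{0,\pi\}$ is a finite combination of derivatives of Dirac masses. Each row of $\psi$ therefore has the form $A(x)+(-1)^xB(x)$ with polynomials $A$ and $B$. Being bounded, it is $2$-periodic. The equation $L\psi=0$ now says that $\psi(x,y+1)=\psi(x,y-1)$. In \eqref{bc}, the left-hand side alternates in sign with $x$ and the right-hand side is constant, so both vanish. Thus row $-1$ is constant and row $0$ alternates.
\end{proof}

\subsection{Convergence to the coupling function}

\begin{proof}[Proof of Theorem~\ref{T:vol}]
Let $S=\Z\times\{0,1\}$. By Proposition~\ref{P:apriori}, every subsequence has a further subsequence along which $K_n^{-1}(u,v)$ converges for all $v\in S$ and all $u$ with $\Im u\ge-1$. Here row $-1$ is defined by \eqref{ghost}. Call the limit $C'(u,v)$. For $v\in S$, Lemma~\ref{L:liouville} applies to $C'(\cdot,v)-C(\cdot,v)$. As $C'-C$ is antisymmetric on $S\times S$, there is $\tau\in\R$ such that
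\[
C'(u,v)=C(u,v)+\tau\big(\psi_{\rm ev}(u)\psi_{\rm odd}(v)-\psi_{\rm odd}(u)\psi_{\rm ev}(v)\big),\qquad u,v\in S .
\]
To see that $\tau=0$, let $e_j$ be the edge from $(2jM,0)$ to $(2jM,1)$, for $1\le j\le m$. Let $n\to\infty$ along the subsequence, and then $M\to\infty$. By \eqref{cov} and \eqref{decay}, $\cov(\one_{e_j},\one_{e_{j'}})$ tends to $-\tau^2$ for $j\ne j'$. The variance of $\sum_j\one_{e_j}$ is nonnegative, so $0\le m/4-m(m-1)\tau^2$. Since $m$ is arbitrary, $\tau=0$.

Hence $K_n^{-1}\to C$ on $S\times S$ along the whole sequence. Equation \eqref{bulk} expresses each row through the two rows below it, so the convergence extends to all $u\in\Z^2\cap\H$ when $v\in S$. By antisymmetry it holds for $u\in S$ and all $v$. Using \eqref{bulk} once more, it holds for all $u,v\in\Z^2\cap\H$.

Covers of $\Z^2\cap\H$ are defined by local constraints, so every subsequential weak limit $\mu$ of $\mu_n$ is a law on covers. It satisfies \eqref{det} with $C$ in place of $K^{-1}$. This determines the probability that any given finite set of edges is present, and so it determines $\mu$.
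\end{proof}

From now on we work under $\mu$, and use \eqref{log} and \eqref{cov} with $C$ in place of $K^{-1}$.

\begin{remark}
By \eqref{bulk} at $u=v=0$, the probability of a monomer at the origin is
\[
-C(-i,0)=\frac1\pi\int_0^\pi\frac{z^2\lambda}{\tan(k/2)+z^2\lambda}\,dk .
\]
It increases from $0$ to $1$ with $z$. So the laws $\mu$ are all distinct, although they share one scaling limit.
\end{remark}

\section{Scaling limit of the coupling function}\label{S:asy}

The asymptotics of $C$ take a single form once white vertices are reflected in the real line. Set
\[
(u^*,\theta_u)=\begin{cases}(u,\ \eta_u)&\text{if $u$ is black},\\(\bar u,\ -\bar\eta_u)&\text{if $u$ is white}.\end{cases}
\]

\begin{prop}\label{P:asy}
Let $u,v\in\Z^2\cap\H$ depend on $\delta$, and suppose that $\delta u$ and $\delta v$ converge, as $\delta\to0$, to points with different imaginary parts. Then
\begin{equation}\label{asy}
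C(u,v)=-\frac1\pi\,\Re\,\frac{\theta_u\bar\theta_v}{u^*-\overline{v^*}}+o(\delta).
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi$ be smooth, and let $w$ be a lattice point such that $\delta w$ converges to a point with positive imaginary part. Split the integral $I_\varphi(w)$ at $\pi/2$, and substitute $k=\delta s$ in one half and $k=\pi-\delta s$ in the other. On $[0,\pi/2]$ we have $\lambda(k)=1-k+O(k^2)$ and $\lambda(k)\le e^{-k/2}$. Dominated convergence gives
\[
I_\varphi(w)=\frac{i\varphi(0)}{w}-(-1)^{\Re w}\,\frac{i\varphi(\pi)}{\bar w}+o(\delta).
\]
Both sides of \eqref{asy} are antisymmetric, so we may assume that $\Im u>\Im v$ and use \eqref{CI}. There $\varphi(0)=\varphi(\pi)=\frac12$, $\rho(0)=-1$ and $\rho(\pi)=1$. With $\sigma=(-1)^{\Re(u-v)}$,
\[
C(u,v)=\frac1{2\pi}\Re\Big[\eta_u\eta_v\Big(\frac1{u-v}-\frac{\sigma}{\bar u-\bar v}\Big)-\eta_u\bar\eta_v\Big(\frac1{u-\bar v}+\frac{\sigma}{\bar u-v}\Big)\Big]+o(\delta).
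\]
Replace the two terms containing $\sigma$ by their conjugates, and use $\bar\eta_u=(-1)^{\Im u}\eta_u$. Up to $o(\delta)$, we obtain
\[
\frac1\pi\Re\frac{\eta_u\eta_v}{u-v}\quad\text{if $u,v$ have different colours,}\qquad-\frac1\pi\Re\frac{\eta_u\bar\eta_v}{u-\bar v}\quad\text{if they have the same colour.}
\]
This is \eqref{asy}.
\end{proof}

\section{Convergence to the Neumann Gaussian free field}\label{S:GFF}

By linearity and the Cram\'er--Wold device, it is enough to treat $X=(h^\delta,f)$ for one $f\in\cD_0(\H)$. This variable is centered. We show that its cumulants of order at least three tend to zero (Proposition~\ref{P:cum}) and that its variance has the required limit (Proposition~\ref{P:var}). Theorem~\ref{T:main} then follows by the method of moments.

\subsection{The height function as a sum over edges}

A \textbf{tangent field} is a smooth, compactly supported vector field $F:\H\to\C\simeq\R^2$ which is real on $\R$. We extend it to $\C$ by $F(\bar\zeta)=\overline{F(\zeta)}$.

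There is a tangent field with $\dive F=f$. Indeed, let $b(y)=\int_\R f(x,y)\,dx$, and let $\kappa$ be a smooth compactly supported function on $\R$ with integral $1$. One can take
\[
F(x,y)=\int_{-\infty}^x\big(f(s,y)-\kappa(s)b(y)\big)\,ds+i\kappa(x)\int_0^yb(s)\,ds .
\]
Let $e$ be an edge with white endpoint $w$ and black endpoint $w+d$. The flux of a tangent field $F$ through $\delta e$, from left to right, is
\begin{equation}\label{g}
g^F_e=\int_0^\delta\Im\big(\overline{F(\delta w+sd)}\,d\big)\,ds .
\end{equation}
It is $O(\delta)$, and it vanishes for edges on $\R$. Apply the divergence theorem in each face and use \eqref{height}. This gives the exact formula
\begin{equation}\label{X}
X=\sum_eg^F_e\big(\one_e-\mu(e)\big)\qquad\text{for every tangent field $F$ with }\dive F=f .
\end{equation}

\subsection{Averaging over blocks}

Partition $\H$ into the blocks $[2j,2j+2)\times[2j',2j'+2)$. Each block contains two white vertices, one in an even row and one in an odd row. For $\zeta\in\H$, let $E(\zeta)$ be the set of edges whose white endpoint lies in the same block as $\zeta/\delta$. Define
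\[
B^F_\zeta=\frac1{(2\delta)^2}\sum_{e\in E(\zeta)}g_e^FK_e,\qquad\text{so that}\qquad K_{g^F}=\int_\H B^F_\zeta\,d\zeta .
\]
In products over $1\le j\le m$, indices are taken modulo $m$.

\begin{lemma}\label{L:block}
Let $m\ge2$, let $F_1,\dots,F_m$ be tangent fields, and let $\zeta_1,\dots,\zeta_m$ have distinct positive imaginary parts. Then, as $\delta\to0$,
\[
\tr\big(B^{F_1}_{\zeta_1}C\cdots B^{F_m}_{\zeta_m}C\big)\to2\,\Re\sum_{\xi_1\in\{\zeta_1,\bar\zeta_1\}}\cdots\sum_{\xi_m\in\{\zeta_m,\bar\zeta_m\}}\ \prod_{j=1}^m\frac{iF_j(\xi_j)}{2\pi(\xi_j-\xi_{j+1})}.
\]
\end{lemma}

\begin{proof}
The trace is the sum of $\prod_jB^{F_j}_{\zeta_j}(v_j,u_j)\,C(u_j,v_{j+1})$ over all choices of directed edges $(v_j,u_j)$ from $E(\zeta_j)$. Put $\xi_j=\zeta_j$ if $u_j$ is black, and $\xi_j=\bar\zeta_j$ if $u_j$ is white. Both $\delta u_j^*$ and $\delta\overline{v_j^*}$ tend to $\xi_j$, so Proposition~\ref{P:asy} gives
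\[
C(u_j,v_{j+1})=-\frac\delta{2\pi}\Big[\frac{\theta_{u_j}\bar\theta_{v_{j+1}}}{\xi_j-\xi_{j+1}}+\frac{\bar\theta_{u_j}\theta_{v_{j+1}}}{\bar\xi_j-\bar\xi_{j+1}}\Big]+o(\delta).
\]
The number of terms is bounded and the entries of $B_{\zeta_j}^{F_j}$ are $O(1/\delta)$, so the errors can be dropped. Fix $\xi_1,\dots,\xi_m$ and expand the $m$ brackets. The sum over the edges then factorises over $j$. Each factor is one of the two sums below or its conjugate, and we claim that
\begin{equation}\label{avg}
\delta\sum_{(v,u)}B^{F}_{\zeta}(v,u)\,\bar\theta_v\theta_u\to-iF(\xi),\qquad\qquad\delta\sum_{(v,u)}B^{F}_{\zeta}(v,u)\,\theta_v\theta_u\to0 .
\end{equation}
Here we have dropped the index $j$, and the sums run over the eight edges of $E(\zeta)$, directed as prescribed by $\xi$.

Suppose first that $\xi=\zeta$, so that $v$ is white and $u=v+d$ is black. By \eqref{K} we have $K(v,u)\eta_v\eta_u=d$. Hence
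\[
K(v,u)\bar\theta_v\theta_u=-d,\qquad K(v,u)\theta_v\theta_u=-(-1)^{\Im v}d .
\]
By \eqref{g}, $g^F_{vu}=\delta\,\Im(\overline{F(\zeta)}d)+O(\delta^2)$, and $\sum_{d\in\{\pm1,\pm i\}}\Im(\overline{F(\zeta)}d)\,d=2iF(\zeta)$. Each of the two white vertices thus contributes $-iF(\zeta)/2$ to the first limit, and their contributions to the second cancel. Reversing the edges changes the sign of $K(v,u)$ and conjugates $\bar\theta_v\theta_u$. For $\xi=\bar\zeta$ the two limits are therefore $-i\overline{F(\zeta)}=-iF(\bar\zeta)$ and $0$. This proves \eqref{avg}.

If we take the first term from one bracket and the second term from an adjacent bracket, then the second sum in \eqref{avg} or its conjugate appears as a factor. So only two terms survive: the product of all the first terms, and its conjugate.
\end{proof}

\subsection{Higher cumulants}

\begin{lemma}\label{L:cycle}
Let $m\ge3$. The function $\prod_{j=1}^m|\xi_j-\xi_{j+1}|^{-1}$ is locally integrable on $\C^m$. Moreover, for every bounded, measurable, compactly supported $F:\C\to\C$,
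\[
\int_{\C^m}\prod_{j=1}^m\frac{F(\xi_j)}{\xi_j-\xi_{j+1}}\,d\xi_1\cdots d\xi_m=0 .
\]
\end{lemma}

\begin{proof}
By the inequality of arithmetic and geometric means, the function is at most
\[
\frac1m\sum_{j'=1}^m\ \prod_{j\ne j'}|\xi_j-\xi_{j+1}|^{-m/(m-1)} .
\]
Each product is an open chain, and $m/(m-1)<2$. So it can be integrated over a bounded set one variable at a time.

The integral is unchanged when the variables are relabelled. It is therefore enough to show that $\sum_\gamma\prod_j(\xi_j-\xi_{\gamma(j)})^{-1}=0$, where $\gamma$ runs over the cyclic permutations of $\{1,\dots,m\}$. Each $\gamma$ arises in exactly one way from a cyclic permutation $\gamma'$ of $\{1,\dots,m-1\}$, by inserting $m$ between some $j$ and $\gamma'(j)$. This multiplies the product for $\gamma'$ by
\[
\frac{\xi_j-\xi_{\gamma'(j)}}{(\xi_j-\xi_m)(\xi_m-\xi_{\gamma'(j)})}=\frac1{\xi_j-\xi_m}-\frac1{\xi_{\gamma'(j)}-\xi_m},
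\]
and these factors sum to zero over $j$.
\end{proof}

\begin{prop}\label{P:cum}
For $n\ge3$, the $n$-th cumulant of $X$ tends to $0$ as $\delta\to0$.
\end{prop}

\begin{proof}
Fix $F$ as in \eqref{X} and write $g=g^F$. Take $t_e=e^{sg_e}-1$ in \eqref{log}, and extract the coefficient of $s^n$. We see that the cumulant is a finite linear combination, with coefficients independent of $\delta$, of the traces
\[
T=\tr\big(K_{g^{\nu_1}}C\cdots K_{g^{\nu_m}}C\big),\qquad\nu_j\ge1,\quad\nu_1+\dots+\nu_m=n .
\]
The function $g$ is $O(\delta)$ and is supported in a box of side $O(1/\delta)$. By \eqref{decay},
\[
|T|\le c\,\delta^n\sum_{u_1,\dots,u_m}\ \prod_{j=1}^m\frac1{1+|u_j-u_{j+1}|},
\]
where the $u_j$ range over such a box. The sum is $O(\delta^{-2})$ for $m=1$ and $O(\delta^{-2}|\log\delta|)$ for $m=2$. For $m\ge3$ it is $O(\delta^{-m})$, by comparison with the integral in Lemma~\ref{L:cycle}. Thus $T\to0$ unless $m=n$.

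In that case,
\[
T=\int_{\H^n}\tr\big(B^F_{\zeta_1}C\cdots B^F_{\zeta_n}C\big)\,d\zeta_1\cdots d\zeta_n .
\]
The integrand is supported in a fixed compact set, and by \eqref{decay} it is at most $c\prod_j|\zeta_j-\zeta_{j+1}|^{-1}$ in absolute value. By Lemma~\ref{L:block}, Lemma~\ref{L:cycle} and dominated convergence,
\[
T\to2\,\Re\int_{\C^n}\prod_{j=1}^n\frac{iF(\xi_j)}{2\pi(\xi_j-\xi_{j+1})}\,d\xi_1\cdots d\xi_n=0 .\qedhere
\]
\end{proof}

\subsection{The variance}

For $m=2$, the bound $|\zeta-\zeta'|^{-2}$ just fails to be integrable. We gain the missing power from the freedom in the choice of $F$ in \eqref{X}.

\begin{prop}\label{P:var}
As $\delta\to0$,
\[
\var X\to\frac1{2\pi^2}\iint_{\H^2}f(\zeta)f(\zeta')G(\zeta,\zeta')\,d\zeta\,d\zeta' .
\]
\end{prop}

\begin{proof}
Fix $F$ as in \eqref{X}. Let $\chi$ be smooth, compactly supported, and equal to $1$ near the support of $F$. For $\Im\zeta>0$, put
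\[
\phi_\zeta(x,y)=\chi(x,y)\,y\,\Big(\Re F(\zeta)-(x-\Re\zeta)\frac{\Im F(\zeta)}{\Im\zeta}\Big),\qquad F_\zeta=F-(\partial_y\phi_\zeta-i\partial_x\phi_\zeta).
\]
Since $\phi_\zeta$ vanishes on $\R$, the field $F_\zeta$ is tangent. It satisfies $\dive F_\zeta=f$ and $F_\zeta(\zeta)=0$. The ratio $\Im F(\zeta)/\Im\zeta$ is bounded because $F$ is real on $\R$. So the fields $F_\zeta$ are uniformly Lipschitz and are supported in a common compact set. In particular,
\begin{equation}\label{lip}
|F_\zeta(\zeta')|\le c|\zeta-\zeta'| .
\end{equation}
By \eqref{X},
\[
\var X=\int_\H\frac1{(2\delta)^2}\sum_{e\in E(\zeta)}g^F_e\cov(\one_e,X)\,d\zeta .
\]
For each $\zeta$, expand the remaining $X$ by \eqref{X} with the field $F_\zeta$. This gives $\var X=\iint_{\H^2}\Lambda_\delta$, where
\[
\Lambda_\delta(\zeta,\zeta')=\frac1{(2\delta)^4}\sum_{e\in E(\zeta)}\ \sum_{e'\in E(\zeta')}g^F_e\,g^{F_\zeta}_{e'}\cov(\one_e,\one_{e'}).
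\]
By \eqref{lip}, we have $|g_{e'}^{F_\zeta}|\le c\delta(|\zeta-\zeta'|+\delta)$. By \eqref{cov} and \eqref{decay}, we have $|\cov(\one_e,\one_{e'})|\le c\delta^2(|\zeta-\zeta'|+\delta)^{-2}$, and this bound is trivial for $e=e'$. Hence $|\Lambda_\delta|\le c/|\zeta-\zeta'|$, and $\Lambda_\delta$ is supported in a fixed compact set.

If $\zeta$ and $\zeta'$ have distinct positive imaginary parts, then for small $\delta$ formula \eqref{cov} gives $\Lambda_\delta=-\frac12\tr(B^F_\zeta CB_{\zeta'}^{F_\zeta}C)$. By Lemma~\ref{L:block}, this converges to
\[
-\frac1{2\pi^2}\,\Re\Big[\frac{F(\zeta)F_\zeta(\zeta')}{(\zeta-\zeta')^2}+\frac{F(\zeta)\overline{F_\zeta(\zeta')}}{(\zeta-\bar\zeta')^2}\Big]=\frac1{2\pi^2}\,F_\zeta(\zeta')\cdot\nabla_{\zeta'}\big(F(\zeta)\cdot\nabla_\zeta G(\zeta,\zeta')\big),
\]
where the dot is the scalar product of $\R^2$. By dominated convergence, $\var X$ tends to the integral of this expression over $\H^2$.

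Integrate by parts in $\zeta'$, outside a disc of radius $\eps$ around $\zeta$. There is no boundary term on $\R$, as $F_\zeta$ is tangent. The term on the circle is $O(\eps)$, by \eqref{lip} and the bound $|\nabla_\zeta G|\le2/|\zeta-\zeta'|$. Since $\dive F_\zeta=f$, we get
\[
\lim_{\delta\to0}\var X=-\frac1{2\pi^2}\iint_{\H^2}f(\zeta')\,F(\zeta)\cdot\nabla_\zeta G(\zeta,\zeta')\,d\zeta\,d\zeta' .
\]
This integral converges absolutely. Integrating by parts in $\zeta$, with $F$ tangent and $\dive F=f$, gives the result.
\end{proof}

The limit in Proposition~\ref{P:var} is the variance of $\frac1{\sqrt2\,\pi}(\Neu,f)$. Together with Proposition~\ref{P:cum}, this proves Theorem~\ref{T:main}.

\end{document}
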